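# Inference for spherical location without regularity: an exact information bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimality results for the modal location $\theta$ of a rotationally symmetric distribution on $\mathcal S^{p-1}$ rest on quadratic expansions of the likelihood. Many concentrated distributions admit no such expansion. We determine the best attainable accuracy, constant included, when $p$ is large and the angular function is only assumed to be monotone. Let $\mathcal I(t)$ be the Fisher information that remains after an observation is perturbed by spherical Brownian motion for a time $t$, and let $t_n$ be the first solution of $nt\,\mathcal I(t)=p-1$. Under a moment condition on the latitudes, the minimax angular error is $(1+o(1))\sqrt{(p-1)t_n}$. Errors above this value can be avoided with probability tending to one, and errors below it are achieved with probability tending to zero. The concentration may diverge at any rate, the Fisher information may be infinite, and $n$ may be much smaller than, proportional to, or much larger than $p$. The bound remains attainable when the angular function and the concentration are unspecified within a class of $e^{o(p)}$ candidates.

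*MSC:* Primary 62H11, 62C20; secondary 62B10, 62F12.
*Keywords:* Concentrated distributions, directional statistics, heat flow, high dimensions, non-regular models.

## 1. Introduction

The basic location model of directional statistics has a density proportional to $f(\kappa x'\theta)$ on the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$. Here $\theta$ is a unit vector, $\kappa>0$ is a concentration and $f$ is a monotone angular function. How accurately can $\theta$ be estimated from $n$ observations, and how does the answer depend on $f$, $\kappa$ and $p$?

Paindaveine and Verdebout (2020a) studied this question for fixed $p$ and $\kappa=\kappa_n\to\infty$. When $\log f$ is nearly linear close to $\kappa_n$, they proved local asymptotic normality at the $f$-dependent rate $\{n\kappa_n(f'/f)(\kappa_n)\}^{-1/2}$ and showed that the spherical mean is efficient. Fixed concentration was treated by Ley et al. (2013), vanishing concentration by Paindaveine and Verdebout (2017), and high-dimensional Fisher–von Mises–Langevin testing by Paindaveine and Verdebout (2020b). All these works use likelihood expansions, which high concentration alone does not provide. For instance, the uniform distribution on a shrinking cap has infinite Fisher information.

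Without regularity, three kinds of results are available, mostly for other models.

- **Rates.** Le Cam (1973) and Birgé (1983, 2006) describe rates through the Hellinger distance. On the line, Compton and Valiant (2025) attain the Hellinger modulus up to a logarithm for any known unimodal density. Wang and Gao (2026) attain it adaptively, up to constants, for symmetric log-concave densities. Ibragimov and Has'minskii (1981) obtain limit experiments for specific singularities.
- **Smoothed information.** Gupta et al. (2022) and Gupta, Lee and Price (2023) give finite-sample guarantees for Euclidean location in terms of a Gaussian-smoothed Fisher information. There, the smoothing radius is a tuning parameter.
- **Proportional asymptotics.** Fixed-point equations involving smoothed densities govern high-dimensional regression (Bean et al., 2013; Donoho and Montanari, 2016) and the Bayes error of generalized linear models (Opper and Haussler, 1991; Barbier et al., 2019). These results concern a fixed noise law or link, with $n/p$ converging to a constant.

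For our question, these results have three limitations. (i) The Hellinger theory does not identify constants. (ii) Smoothed information is not matched by an exact lower bound in singular models. (iii) Proportional asymptotics exclude $n\gg p$, where the rate depends on the singularities of $f$, and $n\ll p$, where high concentration still permits consistent estimation. We show that, for large $p$, a single formula removes all three. It is the Cramér–Rao bound for the model smoothed at the scale of the estimation error itself.

Our proof builds on the Hamilton–Jacobi approach to Bayesian inference (Mourrat, 2021), on overlap concentration (Barbier and Macris, 2019), and on the near-normality of random projections (Diaconis and Freedman, 1984). The main new difficulty is that, when $n\gg p$, each observation carries a vanishing amount of information. This amount must be computed with small *relative* error, uniformly over all monotone $f$.

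Section 2 defines the bound. Section 3 shows that it is exact and evaluates it in several cases. Section 4 deals with unspecified $f$ and $\kappa$, and Section 5 is a wrap up. All proofs are in the appendix.

## 2. A self-consistent information bound

Put $d=p-1$, let $dx$ be the uniform probability measure on the sphere, and let $\varrho(x,\theta)=\arccos(x'\theta)$. We observe a random sample $X_1,\dots,X_n$ from the distribution $P_\theta$ with density $g(\varrho(x,\theta))$. The *profile* $g(r)\propto f(\kappa\cos r)$ is non-increasing on $[0,\pi]$, right-continuous and not almost everywhere constant. Both $p$ and $g$ may depend on $n$.

The angle $R=\varrho(X_1,\theta)$ has density $Ag$, where $A(r)\propto\sin^{d-1}r$ integrates to one. Let
$$
\nu=\mathrm E[\cot R]>0,\qquad M=\frac{(\mathrm E[\cot^4R])^{1/4}}{\nu}\ge1 .
$$
The quantity $\nu$ measures concentration. The scale-free ratio $M$ is finite for every bounded $g$ when $p\geq6$.

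**Assumption A.** As $n\to\infty$, we have $p\to\infty$, and one of the following holds:

- (A1) $M=O(1)$ and $n\nu^2\to\infty$;
- (A2) $n/(pM^{20})\to\infty$.

No smoothness is required, and $\nu$ may diverge arbitrarily fast. We made no attempt to reduce the exponent 20.

Let $g_t$ solve $\partial_tg_t=\frac12\Delta g_t$ on the sphere, with $g_0=g$. Define
$$
\mathcal I(t)=\int\frac{\|\nabla g_t\|^2}{g_t}\,dx,\qquad
t_n=\inf\{t>0:\ nt\,\mathcal I(t)\ge d\},\qquad \varepsilon_n=\sqrt{d\,t_n}.
$$

**Theorem 2.1.** *Under Assumption A, for $n$ large, $t_n$ is positive and finite, and*
$$
\varepsilon_n^2=\frac{d^2}{n\,\mathcal I(t_n)}\le\frac{1+o(1)}{n\nu^2}\to0 .
$$
*Replacing $n$ by $\lfloor\alpha n\rfloor$, for fixed $\alpha\in(0,1)$ and the same $p$ and $g$, multiplies $\varepsilon_n$ by at most $\alpha^{-5/2}+o(1)$.*

Thus $\varepsilon_n^2$ is the trace of the Cramér–Rao bound for $g_{t_n}$. Brownian motion run for time $t_n$ travels a distance close to $\varepsilon_n$, so the smoothing and the error have the same size. For a fixed model with finite Fisher information $\mathcal I(0)$, we recover $n\varepsilon_n^2\to d^2/\mathcal I(0)$.

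## 3. Point estimation and confidence caps

Estimators may be randomized. In this section they may also depend on $g$. The main result is the following.

**Theorem 3.1.** *Let Assumption A hold.*

*(i) There are estimators $\hat\theta_n$ such that, for every $\eta>0$,*
$$
\sup_\theta P_\theta\big[\varrho(\hat\theta_n,\theta)>(1+\eta)\varepsilon_n\big]\to0 .
$$

*(ii) For any estimators $\hat\theta_n$ and every $\eta>0$,*
$$
\int P_\theta\big[\varrho(\hat\theta_n,\theta)\le(1-\eta)\varepsilon_n\big]\,d\theta\to0 .
$$

In particular, a confidence cap of radius $(1+\eta)\varepsilon_n$ can have coverage tending to one. The worst-case coverage of any cap of radius $(1-\eta)\varepsilon_n$ tends to zero.

Since the sequences are arbitrary, the theorem also has a finite-sample form. For every $\eta>0$ there is $K$, depending only on $\eta$, such that both probabilities are at most $\eta$ whenever $p\ge K$ and $n\ge KpM^{20}$. In any fixed dimension $p\geq K$, this covers every bounded profile once $n$ is large.

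It also covers the high-concentration sequences of Paindaveine and Verdebout (2020a). Their integral condition on $f$ gives $\limsup M^4\le d^2/\{(d-2)(d-4)\}$ when $\kappa_n\to\infty$ with $p\geq 6$ fixed.

We now evaluate the bound. Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and let $h(\delta)=H(P_\theta,P_{\tilde\theta})$ for $\varrho(\theta,\tilde\theta)=\delta$. For $W\ge0$, put $\mathrm{Ent}[W]=\mathrm E[W\log W]-\mathrm E W\log \mathrm EW$.

**Proposition 3.1.** *(i) If (A1) holds and $n/p\to0$, then $\varepsilon_n^2\sim1/(n\,\mathrm E[\cot^2R])$.*

*(ii) If $p\to\infty$ and (A2) holds, then $n\,h^2(\varepsilon_n)\asymp p$.*

*(iii) Let $g(r)\propto(\sigma_n-r)^\gamma\,\mathbb I[r<\sigma_n]$, with $0<\sigma_n\le1$ and $\gamma\in[0,1)$ fixed. If $p\to\infty$ and $n/p\to\infty$, then*
$$
\varepsilon_n\sim\frac{\tan\sigma_n}{\sqrt d}\Big(\frac{d}{(1+\gamma)c_\gamma n}\Big)^{1/(1+\gamma)},\qquad
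c_\gamma=\frac1{\Gamma(1+\gamma)}\int_{\mathbb R}\mathrm{Ent}\big[(z+Z)^\gamma\,\mathbb I[z+Z>0]\big]dz,
$$
*where $Z$ is standard normal.*

In case (i), the bound is approached by a spherical mean with weights $\cos\rho_i/\sin^2\rho_i$, where $\rho_i$ is the angle between $X_i$ and a pilot estimator.

For the uniform distribution on a cap, (iii) gives $\varepsilon_n\sim\sqrt p\,\tan\sigma_n/(c_0n)$. Here $c_0=-\int\Phi\log\Phi\approx0.9032$, with $\Phi$ the normal distribution function. The same integral underlies the perceptron constant of Opper and Haussler (1991). The error of the spherical mean is of order $\tan\sigma_n/\sqrt n$, so its efficiency is only of order $p/n$, however high the concentration.

## 4. Unspecified angular function

On the line, no estimator adapts to all symmetric unimodal densities (Compton and Valiant, 2025). Some restriction on an unspecified profile is therefore to be expected. A bound on the number of candidates suffices.

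**Theorem 4.1.** *Let $p\to\infty$. Let $\mathcal C_n$ be finite sets of profiles with $\log|\mathcal C_n|=o(p)$, over which (A1) or (A2) holds uniformly. There are estimators $\hat\theta_n$, depending only on $\mathcal C_n$, such that for every $\eta>0$,*
$$
\sup_{g\in\mathcal C_n}\sup_\theta P_{\theta,g}\big[\varrho(\hat\theta_n,\theta)>(1+\eta)\varepsilon_n(g)\big]\to0 .
$$

The conclusion extends to distributions within Hellinger distance $o(n^{-1/2})$ of a candidate, since the laws of the samples then merge in total variation. For example, consider uniform caps of unknown radius in $[\sigma_0,1]$. A grid of mesh $n^{-2}$ in the logarithm of the cap volume shows that the bound is attained whenever $\log n+\log\log(3/\sigma_0)=o(p)$.

## 5. Wrap up

In large dimension, one Fisher information, evaluated at a self-consistent smoothing time, gives the exact accuracy of spherical location estimation. This holds for regular and singular angular functions, at arbitrarily high concentration, and for $n$ below, near or above $p$.

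Three limits should be kept in mind. The result is not a statement about small dimensions such as $p=3$. Except when $n\ll p$, our estimators are not computationally efficient. Finally, we have not determined the largest classes over which adaptation is free.

## Appendix A. Proofs

### A.1. Conventions

It suffices to prove each claim along subsequences. We may therefore assume one of three regimes:

- **(L)** condition (A2);
- **(P)** condition (A1), with $n/p\to c\in(0,\infty)$;
- **(S)** condition (A1), with $n/p\to0$.

Inequalities are meant for large $n$. Constants in $\lesssim$ may depend on quantities held fixed, such as the bounds on $M$ and $n/p$ in (P) and (S). We set $g=0$ beyond $\pi$, and
$$
V(r)=\int_0^rA,\qquad \Lambda(r)=d|\cot r|+\sqrt d,\qquad \lambda=dM\nu .
$$
The angle $R$ is stochastically smaller than under uniformity. Hence $\lambda\gtrsim\sqrt d$ and $\mathrm E\Lambda(R)^4\lesssim\lambda^4$. In every regime, $M^2/(n\nu^2)\to0$ and $M^4/n\to0$.

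The overlap of two caps is non-increasing in the distance between their centres. So the spherical convolution of two non-increasing functions of the angle is non-increasing. In particular, $g_t$ is non-increasing and $h$ is non-decreasing.

We will use
$$
|A'|\le\Lambda A,\qquad|A''|\le\Lambda^2A,\qquad|\Lambda'|\le d+\Lambda^2/d,\qquad A/V\lesssim\Lambda. \tag{A.1}
$$
The last bound holds because $\sin(r-x)/\sin r\ge1-1/d$ for $0\le x\le1/(2\Lambda(r))$.

For any $s>0$,
$$
\int A(r)\{g(r)-g(r+s)\}dr=\int g(r)\{A(r)-A(r-s)\}dr=(d-1)\nu s+O(\lambda^2s^2). \tag{A.2}
$$
Here $A$ is extended by zero. The Taylor remainder is bounded through $\int g(r+x)|A''(r)|dr\le\int g|A''|$ for $x\geq0$.

Finally, let $\delta=\varrho(b,\theta)$ and $x=b\cos\rho+S\sin\rho$, with $S$ a unit vector orthogonal to $b$. Put $\xi=\theta'S$ and $r=\varrho(x,\theta)$. Then $|r-\rho|\le\delta$ and
$$
\cos r=\cos\delta\cos\rho+\xi\sin\rho,\qquad \sin(r-\rho)=-\xi+\{\cos(r-\rho)-\cos\delta\}\cot\rho. \tag{A.3}
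$$

### A.2. Proofs of Theorem 2.1 and Proposition 3.1(i)

Let $\mathrm E_t$ denote integration against $Ag_t$. Put $\psi=-g_t'/g_t\ge0$ and $k=A'/A=(d-1)\cot r$. Integration by parts gives
$$
\mathrm E_tF'=\mathrm E_t[F(\psi-k)]. \tag{A.4}
$$

We use the following standard identities (Bakry, Gentil and Ledoux, 2014). First, $J(t):=\frac12\int_0^t\mathcal I$ is the entropy increase from $g$ to $g_t$. It is finite because $g\le1/V$ and $M<\infty$. Second, by Bochner's formula,
$$
-\mathcal I'(t)=\mathrm E_t\psi'^2+\mathrm E_t[|k'|\psi^2].
$$
We also use Hamilton's (1993) inequality: on a round sphere, a positive solution $v$ of $\partial_tv=\frac12\Delta v$ on $t>0$ satisfies $\nabla^2\log v\ge-1/t$.

**Lemma A.1.** *(i) Let $C_0$ be fixed. Uniformly in $t\le C_0/(dn\nu^2)$, we have $\mathrm E_t\cot\sim\nu$. In regime (S), also $\mathrm E_t\cot^2\sim\mathrm E\cot^2R$.*

*(ii) $(\mathrm E_tk)^2\le\mathcal I(t)$ and $\mathrm E_tk^2-2\mathrm E_t|k'|\le\mathcal I(t)\le\mathrm E_tk^2+1/t$.*

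*(iii) $0\le-\mathcal I'(t)\le\frac3{4t}\mathcal I(t)+C\{d\,\mathcal I(t)+d\lambda^2+\lambda^4/d\}$.*

*Proof.* The mass of each cap centred at $\theta$ decreases with $t$, and $g_t\le2$ on $[\pi/2,\pi]$. Hence $\mathrm E_t\Lambda^4\lesssim\lambda^4$ and $\mathrm E_t[\Lambda^4;r>\pi/2]\lesssim d^2$.

(i) We have $\Delta\cot=-(d-3)\cot(1+\cot^2)$. So $|\partial_t\mathrm E_t\cot|\lesssim d(M\nu+M^3\nu^3)$, which gives the first claim. In (S), $|\Delta\cot^2|\lesssim(1+\cot^2)(1+d\cot^2)$. The change in $\mathrm E_t\cot^2$ is therefore $O((1+\nu^2)/n)=o(\nu^2)$.

(ii) Taking $F=1,k,\psi$ in (A.4) gives
$$
\mathrm E_t\psi=\mathrm E_tk,\qquad \mathrm E_t[k\psi]=\mathrm E_t[k^2+k'],\qquad \mathcal I=\mathrm E_t[\psi'+k\psi].
$$
Now use $\mathrm E_t(\psi-k)^2\ge0$, $k'<0$ and $\psi'\le1/t$.

(iii) Let $\ell=\log(-g_t')$, so that $\psi'=\psi(\ell'+\psi)$. The function $-e^{dt/2}g_t'/\sin r$ is a positive solution of the heat equation on $\mathcal S^{d+2}$. Hence $\ell''\ge-1/t-1/\sin^2r$. Put $\mathcal X=\mathrm E_t\psi'^2$. Taking $F=(\ell'+\psi)\psi^2/2$ in (A.4) yields
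$$
2\mathcal X=-\mathrm E_t[\psi^2\ell'']-\mathrm E_t[k\psi\psi']\le\mathcal I/t+\mathrm E_t[|k'|\psi^2]-\mathrm E_t[k_+\psi\psi']+\mathrm E_t[k_-\psi\psi'].
$$
We bound the last three terms. Note that $|k'|=d-1+k^2/(d-1)$.

Apply (A.4) to $k^2\psi$ and to $k_-^2\psi$, and use the Cauchy–Schwarz inequality. This gives
$$
\mathrm E_t[k^2\psi^2]\lesssim\lambda^2\sqrt{\mathcal X}+\lambda^4,\qquad \mathrm E_t[k_-^2\psi^2]\lesssim d\sqrt{\mathcal X}+d^2 .
$$
Hence, for any $\eta>0$,
$$
\mathrm E_t[|k'|\psi^2]+|\mathrm E_t[k_-\psi\psi']|\le d\,\mathcal I+\eta\mathcal X+C_\eta(d^2+\lambda^4/d).
$$
For the remaining term, $k_+'\le0$ and $k_+(\psi^2-k^2)(\psi-k)\ge0$. Two more uses of (A.4) give
$$
-2\mathrm E_t[k_+\psi\psi']\le-\mathrm E_t[k_+\psi^2(\psi-k)]\le-\mathrm E_t[k_+^3(\psi-k)]=3\mathrm E_t[k_+^2|k'|]\lesssim d\lambda^2+\lambda^4/d .
$$
Take $\eta$ small and apply Bochner's formula. $\square$

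*Proof of Theorem 2.1.* We have $t\mathcal I(t)\le2J(t)\to0$ as $t\to0$, so $t_n>0$. Lemma A.1(i)–(ii) gives $t_n\le(1+o(1))/(dn\nu^2)$.

Put $s=\sqrt{t_n}$, $\varepsilon=\varepsilon_n$ and $\omega=\lambda s$, so that $\omega^2\lesssim M^2d/n$. The function $\varphi_n(\tau)=(n/d)s^2\mathcal I(\tau s^2)$ is non-increasing, and $\varphi_n(1)=1$. Moreover,
$$
ds^2\to0,\qquad (n/d)s^4(d\lambda^2+\lambda^4/d)\lesssim M^2\varepsilon^2+M^4/n\to0 .
$$
By Lemma A.1(iii), $(\tau^{4/5}\varphi_n)'\ge-o(1)$ on bounded intervals. Along a subsequence, $\varphi_n$ therefore converges locally uniformly on $(0,\infty)$ to a function $\varphi$ such that
$$
\varphi(1)=1,\quad\varphi\text{ is non-increasing},\quad\tau^{4/5}\varphi(\tau)\text{ is non-decreasing}. \tag{A.5}
$$
By dominated convergence,
$$
(n/d)J(\tau s^2)\to\bar J(\tau):=\tfrac12\int_0^\tau\varphi . \tag{A.6}
$$
The last claim of the theorem follows from $\tau\varphi(\tau)\ge\tau^{1/5}$ for $\tau\ge1$. $\square$

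*Proof of Proposition 3.1(i).* Here $d\nu^2\to\infty$, so $\mathrm E_t|k'|=o(\mathrm E_tk^2)$ on the range of Lemma A.1(i). On that range,
$$
nt\,\mathcal I(t)/d=(1+o(1))\,ntd\,\mathrm E\cot^2R+O(n/d),
$$
which gives the claim. $\square$

### A.3. The information in one more observation

Call a sequence $s$ *small* if $M^3\omega\to0$, where $\omega=\lambda s$. In regime (L), $\sqrt{t_n}$ is small. For small $s$, put
$$
L=\omega^{-1/10},\qquad B_a=\{r:s\Lambda(r)\le a\omega^{1/4}\},\qquad B=B_1,
$$
$$
\Omega(s)=\int A(r)\{\sqrt{g(r)}-\sqrt{g(r+s)}\}^2dr .
$$
For fixed $a$, the following three facts hold.

- By Markov's inequality, $\mathrm P[R\notin B_a]\lesssim\omega^3$.
- By (A.1), a shift of size $O(Ls)$ from a point of $B_a$ multiplies $A$ and $\Lambda$ by $1+o(1)$.
- By (A.3), uniformly,
$$
r-\rho=-\xi+o(s)\quad\text{if }\rho\in B_a,\ \delta\le L\sqrt d\,s,\ |\xi|\le Ls. \tag{A.7}
$$

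**Lemma A.2.** *Let $s$ be small.*

*(i) $\omega^2/M^2\lesssim\Omega(s)\lesssim\omega$. In particular, $\omega^3\log^2(1/\omega)=o(\Omega(s))$.*

*(ii) For $|x|,|y|=O(L)$,*
$$
\int_BA(r)\{\sqrt{g(r+xs)}-\sqrt{g(r+ys)}\}^2dr\lesssim(|x-y|+|x-y|^2)\,\Omega(s).
$$

*(iii) $\Omega(2s)\ge\frac32\Omega(s)$ and $h^2(\sqrt d\,s)\gtrsim\Omega(s)$.*

*Proof.* (i) The left side of (A.2) lies between $\Omega(s)$ and $2\sqrt{\Omega(s)}$, and it is of order $\omega/M$.

(ii) For $|x-y|\ge1$, split the shift into steps of length at most $s$ and use Cauchy–Schwarz. For $|x-y|\le1/j$, use monotonicity: the sum of $j$ consecutive squared increments of $\sqrt g$ over steps $s/j$ is at most the squared increment over $s$. Translations change $A$ only by a factor $1+o(1)$, so the integral is $O(\Omega(s)/j)$.

(iii) The same superadditivity gives $\Omega(2s)\ge(2-o(1))\Omega(s)-O(\omega^3)$. For the second claim, take $\delta=\sqrt d\,s$ and $S$ uniform. The event $-Ls\le\xi\le-2s$ has probability bounded away from zero. On this event, (A.7) gives $r\ge\rho+s$ for $\rho\in B$. $\square$

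A *configuration* consists of a random $\theta$, data $\mathcal D$, and a $\mathcal D$-measurable unit vector $b$. Put $\delta=\varrho(\theta,b)$, and let $\tilde\theta$ be a conditionally independent copy of $\theta$ given $\mathcal D$. The configuration is *localized* if $\mathrm E(\delta^2/(ds^2))^{15}=O(1)$. It is *$\tau$-regular* if, in addition,
$$
\frac{\|\theta-b\|^2}{ds^2}\to\tau,\qquad\frac{(\theta-b)'(\tilde\theta-b)}{ds^2}\to0\qquad\text{in probability}.
$$
Let $X\sim P_\theta$ be a new observation. Put $G=g(\varrho(x,\theta))$ and $q=\mathrm E[G\mid\mathcal D]$, and let $\imath=\log(G/q)$ evaluated at $x=X$. Then $\mathrm E\imath$ is the conditional mutual information $I(\theta;X\mid\mathcal D)$.

In the *heat configuration*, $\mathcal D$ is trivial and $\theta$ is Brownian motion from $b$ at time $\tau s^2$. Then $\mathrm E\imath=J(\tau s^2)$. This configuration is $\tau$-regular when $ds^2\to0$. Indeed, it is isotropic, $\delta^2$ is stochastically dominated by $\tau s^2\chi_d^2$, and $\mathrm E\cos\delta=e^{-d\tau s^2/2}$.

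**Lemma A.3.** *Let $s=\sqrt{t_n}$, in regime (L) or (P).*

*(i) For localized configurations, $\mathrm E\imath+\mathrm E\imath^2\lesssim d/n$.*

*(ii) For $\tau$-regular configurations, $(n/d)\mathrm E\imath\to\bar J(\tau)$.*

*(iii) In (L), $\Omega(s)\asymp h^2(\varepsilon)\asymp d/n$. In (P), $\omega\asymp1$.*

*Proof.* Let $\mathbb E$ denote expectation when $x=b\cos\rho+S\sin\rho$ is uniform and independent of $(\theta,\mathcal D)$. Then $\rho$ has density $A$ and is independent of $(\theta,\mathcal D,S)$. Let $\mathrm P^X$ be the law obtained by tilting with $G$, under which $x=X$. Put $\mathcal F=\sigma(\mathcal D,S)$.

Write $\beta(y,z)=y\log(y/z)-y+z$, so that $\mathrm{Ent}[W]=\inf_z\mathrm E\beta(W,z)$. This function is convex in $z$, and
$$
\partial_z\beta\le1,\qquad|\partial_v\beta(v^2,z)|\le4\{1+\log_+(v/\sqrt z)\}\,|v-\sqrt z|. \tag{A.8}
$$

*Step 1: an envelope.* Let $Q_0(\rho)=2V(\rho)^{-2}\int_0^\rho gVA$. Then $\mathbb EQ_0\le2$, and for every $r$,
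$$
Q_0(\rho)\ge g(r)\min\{1,V(r)/V(\rho)\}^2 .
$$
Write $X=\theta\cos R+S^*\sin R$ and $\xi^*=b'S^*$. The cap volume $V$ is log-concave as a function of the cosine. Use (A.1), and (A.3) with $b$ and $\theta$ exchanged. Under $\mathrm P^X$, this gives
$$
\log_+(G/Q_0)\lesssim\Lambda(R)\{|\xi^*|+\delta^2\Lambda(R)/d\}.
$$
Here $R$ is independent of $(\delta,\xi^*)$. For a localized configuration, $\xi^*/s$ and $\xi/s$ have bounded moments of order 30. Hence, for every event $E$,
$$
\mathbb E[G\log_+^2(G/Q_0);E]\lesssim\omega^4+\omega^2\,\mathrm P^X(E)^{1/2}. \tag{A.9}
$$

*Step 2: a reduction.* For a positive function $Q=Q(\rho)$, put
$$
\mathfrak M=\mathbb E\big[\{1+\log_+(G/Q)\}^2(\sqrt G-\sqrt Q)^2\big].
$$
By (A.8), $\mathrm E\imath\le\mathbb E\beta(G,Q)\lesssim\mathfrak M$. Next,
$$
|\imath|\le\log_+(G/Q)+\log_+(Q/q)+\log_+(q/G).
$$
We have $y\log_+^2(z/y)\le4(\sqrt z-\sqrt y)^2$, and by convexity $\mathbb E(\sqrt q-\sqrt Q)^2\le\mathbb E(\sqrt G-\sqrt Q)^2$. It follows that $\mathrm E\imath^2\lesssim\mathfrak M$.

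In (P), $\omega\lesssim1$. Taking $Q=Q_0$ and using (A.9) proves (i) in that regime.

*Step 3: the bound at any small scale.* Put
$$
E_0=\{\delta\le L\sqrt d\,s,\ |\xi|\le Ls\},\qquad \mathcal B=E_0^c\cup\{\rho\notin B\}.
$$
Markov's inequality gives $\mathrm P(E_0^c)\lesssim L^{-30}=\omega^3$. Also $\mathrm P^X(\mathcal B)\lesssim\omega^3$. Indeed, by (A.3) and (A.7) in both directions, $\mathcal B$ does not occur when $R\in B_{1/2}$, $\delta\le L\sqrt d\,s$ and $|\xi^*|\le Ls/2$.

On $B$, let $\zeta(\rho)=\mathbb I_{E_0}(\rho-r)/s$ and $\tilde G=g(\rho-s\zeta)$. By (A.7),
$$
\sup_B|\zeta|\le N:=1+\lceil\mathbb I_{E_0}|\xi|/s\rceil .
$$
Choose an integer $j_0=O(L)$ exceeding all possible values of $N$. On $B$, put
$$
Q_1(\rho)=\sum_{j=0}^{j_0}\pi_jg(\rho-js),\qquad\bar g(\rho)=g(\rho-j_0s),
$$
where the weights $\pi_j\propto2^{-j}$ sum to one. Off $B$, let $\tilde G=Q_1=\bar g=g(\rho)$. Then:

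- $\tilde G=G$ off $\mathcal B$, and $\tilde G=g(\rho)$ on $\mathcal B$;
- $\tilde G\le2^{N+1}Q_1$, and $\tilde G,Q_1\le\bar g$;
- $\mathbb E[\bar g;\mathcal B]\lesssim\omega^3$.

Take $Q=Q_1+\omega^3Q_0$. By Lemma A.2(ii), the contribution of $\mathcal B^c$ to $\mathfrak M$ is $O(\mathrm EN^4\,\Omega(s))$. On $\mathcal B$, the integrand is at most $\{1+\log_+(G/Q)\}^2G+Q$. By (A.9), this contributes $O(\omega^3\log^2(1/\omega))$. Thus
$$
\mathfrak M\lesssim\Omega(s).
$$

Apply this bound to $\theta=b$ and to a fixed $\theta$ at distance $\sqrt d\,s$. It gives $h^2(\sqrt d\,s)\lesssim\Omega(s)$. In the heat configuration with $\tau=1$, it gives $J(s^2)\lesssim\Omega(s)$. Conversely, by Lemma A.2(iii),
$$
J(s^2)\ge\mathbb E(\sqrt G-\sqrt q)^2\ge\tfrac14\mathrm Eh^2(\varrho(\theta,\tilde\theta))\gtrsim\Omega(s).
$$
Together with (A.6), this proves (i) and (iii) in (L).

In (P), suppose that $\omega\to0$ along a subsequence. Then $s$ is small and $J(s^2)\lesssim\omega\to0$, which contradicts (A.6). This proves (iii) in (P).

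*Step 4: Gaussian projections.* Suppose the configuration is $\tau$-regular. Given $\mathcal D$, the vector $S$ is uniform on the unit sphere of $b^\perp$. Hence $(\theta'S,\tilde\theta'S)/s$ converges in law to $\mathcal N(0,\tau I_2)$.

For bounded continuous $F$, computing two moments shows that $\mathrm E[F(\xi/s)\mid\mathcal F]\to\mathrm EF(\sqrt\tau Z)$ in $L^2$. By conditional quantile coupling, an enlarged space carries a standard normal $Z$, independent of $\mathcal F$, such that $\xi/s-\sqrt\tau Z\to0$ in probability.

*Step 5: part (ii) in (L).* For a random displacement $\zeta$ on $B$, define
$$
\mathcal E(\zeta)=\int_BA(\rho)\,\mathrm E\,\mathrm{Ent}[g(\rho-s\zeta)\mid\mathcal F]\,d\rho .
$$
We first show that, for the $\zeta$ of Step 3,
$$
\mathrm E\imath=\mathcal E(\zeta)+o(\Omega(s)). \tag{A.10}
$$
Let $\tilde q=\mathrm E[\tilde G\mid\mathcal F,\rho]$. The variational formula for $\mathrm{Ent}$ and (A.8) give
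$$
\mathrm E\imath\le\mathcal E(\zeta)+2\omega^3+\mathbb E[\beta(G,\tilde q+\omega^3Q_0);\mathcal B],
$$
$$
\mathcal E(\zeta)\le\mathrm E\imath+2\omega^3+\mathbb E[\beta(g(\rho),q+\omega^3Q_0);\mathcal B].
$$
Both remainders are $O(\omega^3\log(1/\omega))$. To see this, use $\beta(y,z)\le y\log_+(y/z)+z$ and (A.9), together with
$$
g\le Q_0,\qquad \tilde q\le\bar g,\qquad q\le\bar g+\mathrm E[G\mathbb I_{\mathcal B}\mid\mathcal F,\rho].
$$
This proves (A.10).

Now let $\zeta^\circ=\sqrt\tau Z\,\mathbb I[|Z|\le L]$ and $G^\circ=g(\rho-s\zeta^\circ)$. Enlarge $N$ and $j_0$ so that $N\ge|\zeta^\circ|$. By Step 4, $e=\sup_B|\zeta-\zeta^\circ|$ tends to zero in probability, and $e\le2N$.

Fix $\eta\in(0,1)$ and put $z=(1-\eta)\mathrm E[G^\circ\mid\mathcal F,\rho]+\eta Q_1$. In the rest of this step, integrals are over $\rho\in B$. By convexity,
$$
\mathbb E\beta(G^\circ,z)\le\mathcal E(\zeta^\circ)+C\eta\,\Omega(s).
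$$
Since $\tilde G,G^\circ\le2^{N+1}z/\eta$, (A.8) gives
$$
|\beta(\tilde G,z)-\beta(G^\circ,z)|\lesssim\{N+\log(1/\eta)\}\,|\sqrt{\tilde G}-\sqrt{G^\circ}|\,\big(|\sqrt{\tilde G}-\sqrt z|+|\sqrt{G^\circ}-\sqrt z|\big).
$$
Both $\tilde G$ and $G^\circ$ lie between the two values $g(\rho-s\zeta^\circ\pm se)$. By Lemma A.2(ii),
$$
\mathbb E(\sqrt{\tilde G}-\sqrt{G^\circ})^2\lesssim\mathrm E[e+e^2]\,\Omega(s)=o(\Omega(s)).
$$
By the same lemma and convexity, the product of the other two factors has second moment $O_\eta(\Omega(s))$. The Cauchy–Schwarz inequality now gives
$$
\mathcal E(\zeta)\le\mathbb E\beta(\tilde G,z)\le\mathcal E(\zeta^\circ)+(C\eta+o(1))\,\Omega(s).
$$
Exchange the roles of $\zeta$ and $\zeta^\circ$, and let $\eta\to0$. We obtain
$$
\mathrm E\imath=\mathcal E(\zeta^\circ)+o(d/n). \tag{A.11}
$$
The term $\mathcal E(\zeta^\circ)$ is the same for the heat configuration, so (ii) follows from (A.6).

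*Step 6: part (ii) in (P).* Mark the quantities of the heat configuration with $\circ$. By Step 4, both configurations can be built on one space, with a common $\rho$ and a common conditioning $\sigma$-field, so that
$$
\xi-\xi^\circ=o_{\rm P}(s),\qquad\delta^2-\delta^{\circ2}=o_{\rm P}(ds^2).
$$
Under $\mathrm P^X$, the variables $s\Lambda(R)$, $\delta^2/(ds^2)$ and $\xi^*/s$ are tight. By (A.1) and (A.3), so are $(r-\rho)/s$, $s\Lambda(\rho)$ and $\xi/s$.

Where these variables are bounded by $K$, we have $G\le g(\rho-Ks)$, and
$$
\int_{s\Lambda\le K}A(\rho)g(\rho-Ks)\,d\rho\le C_K .
$$
So the two $o_{\rm P}$ statements persist under $\mathrm P^X$. By (A.3),
$$
r-\rho=-\xi+\tfrac12\delta^2\cot\rho+o_{\rm P}(s),
$$
and likewise for $r^\circ$. Hence $r-r^\circ=o_{\rm P}(s)$ under $\mathrm P^X$. For every $\eta>0$,
$$
\tfrac12\mathbb E|G-G^\circ|=\mathbb E(G-G^\circ)_+\le\mathrm P^X[r^\circ>r+\eta s]+\int A(r)\{g(r)-g(r+\eta s)\}dr .
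$$
By (A.2), it follows that $\mathbb E|G-G^\circ|\to0$, and therefore $\mathbb E|q-q^\circ|\to0$. Finally,
$$
\mathrm E\imath=\mathbb E[G\log(G/Q_0)]-\mathbb E[q\log(q/Q_0)].
$$
By (A.9) and Jensen's inequality, both integrands are uniformly integrable relative to the finite measure with density $Q_0$. The same holds in the heat configuration. Thus $\mathrm E\imath-J(\tau s^2)\to0$. $\square$

*Proof of Proposition 3.1(ii)–(iii).* Part (ii) is Lemma A.3(iii).

For (iii), put $\Lambda_0=d\cot\sigma_n$. Laplace's method shows that $M\to1$, and that the normalizing constant of $g$ is asymptotic to $\Lambda_0^{1+\gamma}/\{A(\sigma_n)\Gamma(1+\gamma)\}$. Substitute $\rho=\sigma_n-sz$ in $\mathcal E(\zeta^\circ)$. This gives
$$
\mathcal E(\zeta^\circ)\sim c_\gamma(\Lambda_0s\sqrt\tau)^{1+\gamma}.
$$
Dominated convergence applies because $\mathrm{Ent}[W]\le\mathrm E(W-y)^2/y$. Take $y=z^\gamma$ for $z\ge1$, which gives the bound $O(z^{\gamma-2})$, and $y=e^{-|z|}$ otherwise.

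By (A.6), (A.11) and $\bar J'(1)=1/2$, we conclude that $(1+\gamma)c_\gamma(n/d)(\Lambda_0s)^{1+\gamma}\to1$. $\square$

### A.4. The Bayes error with side information

Work in regime (L) or (P), with $s=\sqrt{t_n}$ and $\theta$ uniform. For $u>0$, let $Y_u=\sqrt u\,\theta/s+\mathbf Z$, where $\mathbf Z\sim\mathcal N(0,I_p)$ is independent of everything else. For $\alpha\in[0,1]$, put
$$
\mathcal D=(X_1,\dots,X_{\lfloor\alpha n\rfloor},Y_u),\qquad\bar\theta=\mathrm E[\theta\mid\mathcal D],\qquad b=\bar\theta/\|\bar\theta\|,
$$
$$
m_n(\alpha,u)=\mathrm E\|\theta-\bar\theta\|^2/\varepsilon^2 .
$$
Compare $\bar\theta$ with $sY_u/\sqrt u$ and use Jensen's inequality. This shows that all moments of $\|\theta-\bar\theta\|/\varepsilon$ are bounded, uniformly in $\alpha$ and locally uniformly in $u$. The configuration is therefore localized. Also, $\|b-\bar\theta\|\le1-\|\bar\theta\|^2=O_{\rm P}(\varepsilon^2)$.

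By (A.5), the equation
$$
um+\alpha m\varphi(m)=1
$$
has a unique positive solution $m(\alpha,u)$. It satisfies $m(\alpha,u)\le\alpha^{-5}$, and $m(1,u)\to1$ as $u\to0$.

**Lemma A.4.** *Fix $\alpha\in(0,1]$. Along a subsequence, the configuration is $m(\alpha,u)$-regular for almost every $u>0$.*

*Proof. Step 1: concentration.* Let $a=\sqrt u$, $w=(\tilde\theta-\theta)/s$, $D=\|w\|^2$ and $U=w'\mathbf Z-aD$. Write $\langle\cdot\rangle$ for the posterior average over $\tilde\theta$. The log-normalizer of the posterior is
$$
\Psi(a)=\log\int e^{aw'\mathbf Z-a^2D/2}\prod_{i\le\alpha n}\frac{g(\varrho(X_i,\tilde\theta))}{g(\varrho(X_i,\theta))}\,d\tilde\theta .
$$
It satisfies $\Psi'=\langle U\rangle$ and $\Psi''=\langle U^2\rangle-\langle U\rangle^2-\langle D\rangle$.

For bounded $F$, Gaussian integration by parts gives
$$
\mathrm E[F(D)\,w'\mathbf Z]=a\,\mathrm E[F(D)(D-w'w_2)],
$$
where $w_2$ corresponds to a second posterior draw. The true parameter and the two draws are exchangeable, so $\mathrm E[F(D)w'w_2]=\frac12\mathrm E[F(D)D]$. Thus $\mathrm E[U\mid D]=-aD/2$, and
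$$
\mathrm E|D-\mathrm ED|\le(2/a)\,\mathrm E|U-\mathrm EU| .
$$

Integrals in $a$ below are over a compact subset of $(0,\infty)$. We have $\mathrm ED=2dm_n=O(d)$ and $\mathrm E\Psi'=-adm_n$. Integrating $\mathrm E\Psi''$ therefore gives
$$
\int\mathrm E(U-\langle U\rangle)^2da\lesssim d .
$$
Deleting $X_i$ changes $\Psi$ by the variable $\imath$ of the remaining configuration. The law of $\Psi$ does not depend on $\theta$. The Efron–Stein and Gaussian Poincaré inequalities, with Lemma A.3(i), yield
$$
\mathrm{Var}\,\Psi\lesssim n(d/n)+\mathrm ED\lesssim d .
$$
The function $\Psi'+\int^a\langle D\rangle$ is non-decreasing, and $m_n$ is bounded and monotone in $u$. Comparing $\Psi'$ with its left and right difference quotients of step $v$ gives
$$
\int\mathrm E|\Psi'-\mathrm E\Psi'|\,da\lesssim\sqrt d/v+dv .
$$
Take $v=d^{-1/4}$. Uniformly in $\alpha$, we obtain
$$
\int\mathrm E\,|D/d-2m_n|\,da\to0. \tag{A.12}
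$$

Suppose now that $D/d\to2\tau$ in $L^1$. Conditioning on $\mathcal D$, and then on $(\mathcal D,\theta)$, shows that $\|\theta-\bar\theta\|^2/\varepsilon^2\to\tau$. Polarization then gives $(\theta-\bar\theta)'(\tilde\theta-\bar\theta)/\varepsilon^2\to0$. So the configuration is $\tau$-regular.

*Step 2: the limiting equation.* Put
$$
F_n(\alpha,u)=d^{-1}\{I(\theta;\mathcal D)-I(\theta;Y_1)\}.
$$
By Guo, Shamai and Verdú (2005), $\partial_uF_n=m_n/2$. In particular, $F_n$ is concave in $u$. By the chain rule, adding one observation increases $F_n$ by $\mathrm E\imath/d=O(1/n)$.

Along a subsequence, $F_n$ thus converges locally uniformly to a locally Lipschitz function $F$, concave in $u$. Moreover, $m_n\to2\partial_uF$ almost everywhere. By (A.12), Lemma A.3(ii) and dominated convergence,
$$
\partial_\alpha F=\bar J(2\partial_uF)\quad\text{almost everywhere}.
$$

For $\alpha=0$, the posterior is Fisher–von Mises–Langevin with concentration $\kappa=\sqrt u\|Y_u\|/s\sim u/s^2\gg d$. Its mean has length $1-(1+o(1))d/(2\kappa)$ (Amos, 1974). So $m_n(0,u)\to1/u$ and $F(0,u)=\frac12\log u$.

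*Step 3: uniqueness.* The function
$$
F^*(\alpha,u)=\min_{m>0}\{\alpha\bar J(m)+um/2-(1+\log m)/2\}
$$
has the unique minimizer $m(\alpha,u)$. It is concave in $u$, satisfies $2\partial_uF^*=m(\alpha,u)$, and solves the same equation with the same initial value.

We follow the classical uniqueness argument for semiconcave solutions (Evans, 2010, Section 3.3). The difference $W=F-F^*$ satisfies $\partial_\alpha W=\chi\,\partial_uW$, where
$$
\chi=\int_0^1\varphi\big(2v\,\partial_uF+2(1-v)\,\partial_uF^*\big)\,dv .
$$
The coefficient $\chi$ is non-negative and non-decreasing in $u$. By (A.5), $\varphi(\tau)\le1+\tau^{-4/5}$. It follows that $1/m(\alpha,u)\lesssim1+u$ and $\chi\lesssim(1+u)^{4/5}$.

Fix $u_0>0$ and a large $T$, and put $u_1=T(2-\alpha)$. Integration by parts gives, for almost every $\alpha$,
$$
\frac{d}{d\alpha}\int_{u_0}^{u_1}|W|\,du\le\{\chi(\alpha,u_1)-T\}\,|W(\alpha,u_1)|\le0 .
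$$
Hence $W=0$. By concavity, $m_n(\alpha,u)\to m(\alpha,u)$ for all $\alpha$ and $u$. Step 1 concludes the proof. $\square$

### A.5. Pilot estimators

An estimator is *equivariant* if it commutes in law with orthogonal transformations. Any estimator can be made equivariant without increasing its maximal risk: apply it to randomly rotated data and rotate back.

We use the robust tests of Le Cam and Birgé (see Birgé, 2006). There is an absolute $c>0$ with the following property. For any $P_0,P_1$, there is a test based on $n'$ observations from $P$ that rejects $P_j$ with probability at most $\exp\{-cn'H^2(P_0,P_1)\}$ whenever $H(P,P_j)\le H(P_0,P_1)/4$.

Given finitely many candidates, the *tournament* runs all pairwise tests and selects a candidate whose farthest victorious opponent is nearest. If some candidate defeats all opponents beyond a given distance, then the selected one lies within that distance of it.

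**Lemma A.5.** *Fix $\eta>0$ and use $\lfloor\eta n\rfloor$ observations.*

*(i) The direction of $\sum_iX_{2i}/\|X_{2i}-X_{2i-1}\|^2$ has error $O_{\rm P}(M^5/(\nu\sqrt n))$.*

*(ii) There is an equivariant estimator with error $O_{\rm P}(\varepsilon)$.*

*Proof.* (i) On $[0,\pi/2]$, let $\mu(dr)=A(r)\{g(r)-g(\pi-r)\}dr$. This positive measure is dominated by the law of $R$, and $\nu=\int\cot\,d\mu$. With $\sigma=\operatorname{arccot}(\nu/2)$, Hölder's inequality gives $\mu[0,\sigma]\ge(2M)^{-4/3}$. Hence
$$
\mathrm E\cos R\gtrsim M^{-4/3}\min(1,\nu),\qquad\mathrm E\|X_1-X_2\|^{-2}\gtrsim M^{-8/3}\max(1,\nu^2).
$$
Let $W=X_1/\|X_1-X_2\|^2$, whose mean is a multiple of $\theta$. Both $\cos R$ and $\mathrm E[\|X_1-X_2\|^{-2}\mid R]$ are non-increasing in $R$, so they are positively correlated. Therefore
$$
\mathrm E[W'\theta]\gtrsim M^{-4}\nu\max(1,\nu).
$$
Write $X_i=\theta\cos R_i+S_i\sin R_i$. Then $\|X_1-X_2\|^2\ge\sin^2R_1\{1-(S_1'S_2)^2\}$. The second factor is independent of $R_1$, and its inverse has bounded second moment for $d\ge6$. So
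$$
\mathrm E\|W\|^2\lesssim M^4\max(1,\nu^4),\qquad\mathrm E\|W-\theta\theta'W\|^2\lesssim M^2\max(1,\nu^2).
$$
Since $M^{12}/\min(1,\nu^2)=o(n)$, Chebyshev's inequality proves (i).

(ii) In (P) and (S), we have $1/(\nu\sqrt n)\lesssim\varepsilon$, by Lemma A.3(iii) and Proposition 3.1(i). So (i) suffices.

In (L), put $\delta_1=\sqrt d\,\lambda^{-1}M^{-3}(dM^{20}/n)^{1/4}$. Then $\varepsilon=o(\delta_1)$, and the scale $\delta_1/\sqrt d$ is small. By (i), half of the observations provide a cap of radius $\delta_1$ that contains $\theta$ with probability tending to one.

With the other half, run the tournament, for the distance $\varrho$, on a maximal $\varepsilon$-separated subset of this cap. Let $\theta_0$ be a point of this subset within $\varepsilon$ of $\theta$. By Lemmas A.2(iii) and A.3(iii), $h^2(\varepsilon)\lesssim d/n$ and
$$
h^2(2^j\varepsilon)\gtrsim(3/2)^jd/n\quad\text{whenever }2^j\varepsilon\le2\delta_1. \tag{A.13}
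$$
At most $(C2^j)^p$ candidates lie within $2^{j+1}\varepsilon$ of $\theta_0$. For a large fixed $j_1$, the probability that $\theta_0$ loses to a candidate beyond $2^{j_1}\varepsilon$ is therefore at most
$$
\sum_{j\ge j_1}(C2^j)^p\exp\{-c\eta(3/2)^jd\}\to0 .\qquad\square
$$

**Lemma A.6.** *Let $y_1,\dots,y_{N_0}$ be unit vectors. Let $\check\theta$ be an independent equivariant estimator, and put $\gamma=\varrho(\check\theta,\theta)$. Given $\gamma<\pi/2$, with probability at least $1-2/N_0$, the $y_j$ nearest to $\check\theta$ is within*
$$
\min_j\|y_j-\theta\|+4\tan\gamma\,\sqrt{(\log N_0)/d}
$$
*of $\theta$ in Euclidean norm.*

*Proof.* Write $\check\theta=\theta\cos\gamma+S\sin\gamma$ and $v_j=y_j-\theta$. Then
$$
\|y_j-\check\theta\|^2-\|\theta-\check\theta\|^2=\|v_j\|^2\cos\gamma-2v_j'S\sin\gamma .
$$
The vector $S$ is uniform on the unit sphere of $\theta^\perp$. With the stated probability, $|v_j'S|\le2\|v_j\|\sqrt{(\log N_0)/d}$ for all $j$. Compare the selected index with the best one. $\square$

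### A.6. Proofs of Theorems 3.1 and 4.1

*Proof of Theorem 3.1(ii) in (L) and (P).* Apply Lemma A.4 with $\alpha=1$. Let $e$ be the unit vector in the direction of $\hat\theta_n-\bar\theta$. Then
$$
\|\hat\theta_n-\theta\|^2\ge\|\theta-\bar\theta\|^2-\{e'(\theta-\bar\theta)\}^2 .
$$
Bound the operator norm of the posterior covariance by its Frobenius norm. This gives
$$
\mathrm E\{e'(\theta-\bar\theta)\}^2\le\big[\mathrm E\{(\theta-\bar\theta)'(\tilde\theta-\bar\theta)\}^2\big]^{1/2}=o(\varepsilon^2).
$$
Thus $\|\hat\theta_n-\theta\|^2\ge(m(1,u)-o_{\rm P}(1))\varepsilon^2$. Let $u\to0$. $\square$

*Proof of Theorem 3.1(i) in (L) and (P).* The side information is not observed, so we simulate many versions of it and select one.

Fix a small $\eta>0$ and put $\alpha=1-2\eta$. From two separate subsamples of size $\lfloor\eta n\rfloor$, build pilots $\check\theta_1,\check\theta_2$ as in Lemma A.5(ii). Choose $K$ so that each pilot is within $K\varepsilon$ of $\theta$ with probability at least $1-\eta$.

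Let $\mathbf X$ be the remaining $\lfloor\alpha n\rfloor$ observations, and choose $u$ as in Lemma A.4. Call $y$ *good* if
$$
\|b(\mathbf X,y)-\theta\|\le(\alpha^{-5/2}+\eta)\varepsilon .
$$
By Lemma A.4 and equivariance, $Y_u$ is good with probability tending to one under every $P_\theta$. So, with probability tending to one, its conditional probability of being good given $\mathbf X$ exceeds $1/2$.

Simulate $N_0=\lceil\exp(2uK^2d)\rceil$ independent vectors from $\mathcal N(\sqrt u\,\check\theta_1/s,I_p)$. When $\|\check\theta_1-\theta\|\le K\varepsilon$, the Kullback–Leibler divergence between the law of $Y_u$ and this law is at most $uK^2d/2$. By data processing, each simulated vector is good with conditional probability at least $\frac14\exp(-uK^2d)$. At least one of them is therefore good, with conditional probability tending to one.

Among the corresponding vectors $b(\mathbf X,y)$, select the one nearest to $\check\theta_2$. By Lemma A.6, its error is at most
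$$
(\alpha^{-5/2}+\eta+6K^2\sqrt u)\,\varepsilon
$$
with probability at least $1-2\eta-o(1)$. Take $u$ small, then $\eta$ small. A diagonal choice completes the proof, since chordal and angular errors are equivalent as $\varepsilon\to0$. $\square$

*Proof of Theorem 3.1 in (S).* Write $X_i=(z_i\theta+S_i)\sin R_i$, with $z_i=\cot R_i$. Let $z=(z_i)$, and let $\mathbf S$ be the matrix with columns $S_i$. Since $M=O(1)$, we have $\|z\|^2\sim n\mathrm E\cot^2R\sim\varepsilon^{-2}$ in probability. Since $n/d\to0$, we have $\|\mathbf S'\mathbf S-I_n\|\to0$ in probability (Vershynin, 2018, Section 4.6).

*Lower bound.* The squared distance from $\theta$ to the span of the observations is
$$
\{1+z'(\mathbf S'\mathbf S)^{-1}z\}^{-1}\sim\varepsilon^2 .
$$
Take $\theta$ uniform, and reveal its projection on this span. The likelihood depends only on that projection. The orthogonal component of $\theta$ is therefore conditionally uniform on a sphere of dimension $p-n-1\to\infty$. It is asymptotically orthogonal to any estimator, which proves (ii).

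*Upper bound.* Compute a pilot $\check\theta$ with error $\delta=O_{\rm P}(1/(\nu\sqrt n))$ from a fraction $\eta$ of the sample. On the remaining observations, put $\rho_i=\varrho(X_i,\check\theta)$ and
$$
T=\sum_i\frac{\cos\rho_i}{\sin^2\rho_i}X_i=\sum_ia_i(z_i\theta+S_i),\qquad a_i=(z_i\cos\delta+\check\theta'S_i)\frac{\sin^2R_i}{\sin^2\rho_i}.
$$
Since $\max_i|z_i|=O_{\rm P}(n^{1/4}\nu)$, we have $\max_i\delta/\sin R_i\to0$ in probability. Also $\sum_i(\check\theta'S_i)^2=o_{\rm P}(1)$. Thus $\|a-z\|=o_{\rm P}(\|z\|)$, where $z$ now refers to this subsample.

The angle between $T$ and $\theta$ is then asymptotic to $1/\|z\|\sim\varepsilon/\sqrt{1-\eta}$. Letting $\eta\to0$ proves (i). $\square$

*Proof of Theorem 4.1.* On a fraction $\alpha<1$ of the sample, compute the estimator of Theorem 3.1 for each candidate profile. By Theorem 2.1, the one based on the true profile $g$ has error at most $(\alpha^{-5/2}+o_{\rm P}(1))\varepsilon$.

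Suppose that the remaining observations provide an equivariant pilot with error $O_{\rm P}(\varepsilon)$ that does not use $g$. Repeat candidates if necessary, so that $N_0\to\infty$ and $\log N_0=o(d)$. Lemma A.6 then selects among them at a cost of $o_{\rm P}(\varepsilon)$, and letting $\alpha\to1$ proves the theorem.

In (P) and (S), Lemma A.5(i) provides such a pilot.

In (L), compute the pilot of Lemma A.5(ii) for each candidate profile. On fresh observations, run the Hellinger tournament among the $|\mathcal C_n|$ fitted distributions. The fit based on $g$ is at squared distance $O_{\rm P}(d/n)$ from $P_\theta$. By a union bound, so is the winner $P^*$. Let $\theta^*$ be its location.

If $\theta^{*\prime}\theta\le0$, the hemisphere centred at $\theta$ has $P^*$-probability at most $1/2$. By the proof of Lemma A.5, its $P_\theta$-probability is at least $1/2+(2M)^{-4/3}/2$. This case has vanishing probability, because $M^{-4/3}\gg\sqrt{d/n}$.

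Otherwise, the map $2\theta^*\theta^{*\prime}-I_p$ preserves $P^*$ and moves $\theta$ by $2\varrho(\theta^*,\theta)$. The triangle inequality gives
$$
h(2\varrho(\theta^*,\theta))\le2H(P^*,P_\theta)=O_{\rm P}(\sqrt{d/n}).
$$
By (A.13) and the monotonicity of $h$, we get $\varrho(\theta^*,\theta)=O_{\rm P}(\varepsilon)$. A random rotation makes this pilot equivariant. $\square$
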